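# Full strong exceptional collections on Fano threefolds and on iterated blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uehara proved that the eighteen smooth toric Fano threefolds have full strong exceptional collections. We remove the toric hypothesis: a smooth Fano threefold has a full strong exceptional collection of vector bundles if and only if $b_3=0$. Such collections also exist after any sequence of blow-ups along points and smooth rational curves. The method works in every dimension and applies to all rational surfaces and to $\overline M_{0,n}$. We also construct tilting bundles on all smooth projective toric varieties of Picard number three, including Efimov's counterexamples to King's conjecture.

## 1. Introduction

Varieties are smooth, connected and projective over $\mathbb C$ unless stated otherwise. We write $D(X)=D^b(\operatorname{coh}X)$, and "bundle" means vector bundle. A *tilting bundle* is a bundle $T$ that classically generates $D(X)$ and satisfies $\operatorname{Ext}^{>0}(T,T)=0$. The direct sum of a full strong exceptional collection of bundles is a tilting bundle.

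### Previous results

Building on Bernardi–Tirabassi [BT], Uehara [Ue] constructed full strong exceptional collections on the eighteen toric Fano threefolds. They consist of line bundle summands of Frobenius push-forwards. Prabhu-Naik [PN] constructed full strong collections of line bundles on all toric Fano fourfolds. The generation statement proved by Uehara, Bondal's conjecture, is now known in all dimensions [FH, HHL].

Every smooth projective toric variety has a full exceptional collection [Kaw]. Strong collections of line bundles exist on towers of projective bundles [CM], hence in Picard number at most two, and on some families of Picard number three [LM]. They do not exist in general. Hille–Perling [HP1] found a toric surface without one, and Efimov [Ef] found toric Fano varieties of Picard number three with no full exceptional collection of line bundles.

There are 59 families of Fano threefolds with $b_3=0$ (see [Ci]). The four of Picard number one have full strong exceptional collections, by work of Beilinson, Kapranov, Orlov and Kuznetsov (see [Kap, Ku]). Orlov's formulas [Or] give full exceptional collections on the others. For iterated blow-ups, however, these contain torsion sheaves and need not be strong.

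Hille–Perling [HP2] showed that a full exceptional collection of sheaves with no $\operatorname{Ext}^{\ge2}$ yields a tilting sheaf by universal extensions. They deduced that every rational surface has a tilting bundle. Universal extensions do not preserve exceptionality, so this does not give strong exceptional collections.

### New results

**Theorem A.** *A smooth Fano threefold $Y$ has a full strong exceptional collection of bundles if and only if $b_3(Y)=0$. In that case, so does every threefold obtained from $Y$ by a finite sequence of blow-ups along points and smooth rational curves.*

The centres may be in arbitrary position, and the blow-ups need not be Fano. Theorem A follows from a result valid in all dimensions. Write $\operatorname{pd}F\le1$ if the coherent sheaf $F$ locally has a free resolution of length at most one.

**Definition.** A *positive collection* on $X$ is a full exceptional collection of sheaves $(\mathcal O_X,F_1,\dots,F_m)$ such that:

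* each $F_j$ is globally generated, $H^{>0}(F_j)=0$, and $\operatorname{pd}F_j\le1$;
* $\operatorname{Ext}^{\ge2}(F_j,F_l)=0$ for all $j,l$;
* $F_1$ is a bundle with $h^0(F_1)\ge3$.

For example, $(\mathcal O,\mathcal O(1),\dots,\mathcal O(n))$ is positive on $\mathbb P^n$ for $n\ge2$. The definition allows torsion sheaves and nonzero $\operatorname{Ext}^1$.

**Theorem B.**

1. *A variety with a positive collection has a full strong exceptional collection of bundles.*
2. *Suppose $Y$ has a positive collection, and a smooth subvariety $Z\subsetneq Y$ has a full strong exceptional collection of bundles. Then $\operatorname{Bl}_ZY$ has a positive collection.*
3. *Suppose $Y$ has a positive collection or $Y=\mathbb P^1$. Then $\mathbb P_Y(V)$ has a positive collection for every bundle $V$ of rank at least two.*

**Corollary C.** *The following have full strong exceptional collections of bundles:*

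1. *all rational surfaces;*
2. *the moduli spaces $\overline M_{0,n}$;*
3. *all toric varieties obtained from a point by repeatedly projectivizing sums of line bundles and blowing up orbit closures, in any order.*

The last class contains the eighteen toric Fano threefolds [Ue, §3.2]. For $\overline M_{0,n}$, full exceptional collections were known, even $S_n$-invariant ones [CT]. The new assertion is the existence of a strong collection of bundles.

**Theorem D.**

1. *If $Y$ and a smooth subvariety $Z\subsetneq Y$ have tilting bundles, so does $\operatorname{Bl}_ZY$.*
2. *Every smooth projective toric variety of Picard number at most three has a tilting bundle.*

For the eighteen toric Fano threefolds, Uehara's theorem remains more precise, since it gives line bundles. In our generality higher rank is unavoidable. On a quadric threefold, an exceptional collection of line bundles has length at most three and so is not full. For Corollary C and Theorem D, see [HP1, Ef]. In Theorem D we do not claim that the summands form an exceptional collection.

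The main step is Theorem B(1). We mutate one exceptional pair a large number of times. This replaces the pair by bundles and removes the $\operatorname{Ext}^1$ groups from them to all later objects. The Hom spaces grow exponentially under these mutations, and this growth allows the process to be repeated with the next object.

## 2. Repeated mutation of a pair

We use the standard facts about mutations [Bo]. For an exceptional pair $(A,B)$, define $L_AB$ by the triangle
$$L_AB\to A\otimes\operatorname{Hom}^\bullet(A,B)\to B.$$
Replacing adjacent members $(A,B)$ of a full exceptional collection by $(L_AB,A)$ gives a full exceptional collection. If $\operatorname{Hom}^\bullet(A,B)=H$ lies in degree zero, then $\operatorname{Hom}^\bullet(L_AB,A)=H^*$ lies in degree zero. Here $\varphi\in H^*$ corresponds to the composite $L_AB\to A\otimes H\xrightarrow{1\otimes\varphi}A$.

We say that a sheaf $G$ *generates* a sheaf $F$ if $G\otimes\operatorname{Hom}(G,F)\to F$ is surjective. We write $F(x)$ for the fibre of $F$ at a closed point $x$, and $\hom=\dim\operatorname{Hom}$.

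### Linear algebra

Let $H$ be a vector space of dimension $h\ge2$. Put $H_s=H$ for even $s$ and $H_s=H^*$ for odd $s$. Given a map of finite-dimensional spaces $u_0\colon U_1\otimes H_0\to U_0$, define inductively
$$U_{s+2}=\ker u_s\subset U_{s+1}\otimes H_s,\qquad u_{s+1}\colon U_{s+2}\otimes H_{s+1}\to U_{s+1},$$
where $u_{s+1}$ is contraction. These are the reflection functors of [BGP] for the Kronecker quiver. Call $u_0$ *persistent* if every $u_s$ is surjective. Direct sums of persistent maps are persistent.

**Lemma 1.** *If $u_0,\dots,u_k$ are surjective and $\dim U_k<h$, then $u_0$ is persistent.*

*Proof.* Suppose not, and let $t>k$ be the least index for which $u_t$ is not surjective. Put $K_{t+1}=U_{t+1}$, and $K_s=u_s(K_{s+1}\otimes H_s)$ for $0\le s\le t$. Let $q_s=\dim U_s/K_s$. Then $q_{t+1}=0<q_t$.

Let $1\le s\le t$. All contractions of elements of $K_{s+1}\subset U_s\otimes H_{s-1}$ lie in $K_s$, so $K_{s+1}\subset K_s\otimes H_{s-1}$. Since $u_{s-1}$ is surjective with kernel $U_{s+1}$, we obtain an exact sequence
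$$U_{s+1}/K_{s+1}\to (U_s/K_s)\otimes H_{s-1}\to U_{s-1}/K_{s-1}\to0.$$
Thus $q_{s-1}\ge hq_s-q_{s+1}$. This gives $q_{t-1}\ge h$ and, by descending induction, $q_{s-1}\ge q_s$. Hence $\dim U_k\ge q_k\ge q_{t-1}\ge h$, a contradiction. ∎

### The sequence of mutations

**Lemma 2.** *Let $(G,F)$ be an exceptional pair, where $G$ is a bundle and $F$ is a sheaf generated by $G$. Put $H=\operatorname{Hom}(G,F)$ and $h=\dim H$. Assume*
$$\operatorname{pd}F\le1,\qquad \operatorname{Ext}^{>0}(G,F)=0,\qquad h\ge3,\qquad \dim F(x)<h\ \text{ for all }x.$$
*Define $G_{-1}=F$, $G_0=G$ and $G_{s+1}=L_{G_s}G_{s-1}$, so that $\operatorname{Hom}^\bullet(G_s,G_{s-1})=H_s$.*

1. *For all $s\ge0$, the object $G_s$ is a bundle and there is an exact sequence*
$$0\to G_{s+1}\to G_s\otimes H_s\to G_{s-1}\to0.\tag{1}$$
2. *Let $E$ be a sheaf with $\operatorname{Ext}^{>0}(E,G\oplus F)=0$. Suppose that the composition map $\operatorname{Hom}(E,G)\otimes H\to\operatorname{Hom}(E,F)$ is persistent. Then $\operatorname{Ext}^{>0}(E,G_s)=0$ for all $s\ge0$.*
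3. *Let $F'$ be a sheaf with $\operatorname{Ext}^{>0}(G,F')=0$ and $\operatorname{Ext}^{\ge2}(F,F')=0$. Then $\operatorname{Ext}^{>0}(G_s,F')=0$ for all $s\ge0$.*

*Proof.* (1) The kernel $G_1$ of the surjection $G\otimes H\to F$ is a bundle because $\operatorname{pd}F\le1$.

Fix a point $x$. The map $u_0\colon G(x)\otimes H\to F(x)$ is persistent by Lemma 1 with $k=0$. The fibre $G_1(x)$ surjects onto $U_2=\ker u_0$; let $K$ be the kernel of this surjection. The evaluation map
$$G_1(x)\otimes H_1\to G_0(x)$$
is then isomorphic to the direct sum of $u_1$ and the map $K\otimes H_1\to0$. The first is persistent because $u_0$ is, and the second is persistent by Lemma 1. So this evaluation map is persistent.

Now suppose that $G_s$ and $G_{s-1}$ are bundles and that $G_s\otimes H_s\to G_{s-1}$ is persistent on every fibre. This map is surjective, so its kernel $G_{s+1}$ is a bundle whose fibres are the kernels of the fibre maps. The next evaluation map is contraction on each fibre, and is therefore persistent too. Assertion (1) follows by induction.

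(2) Apply $\operatorname{Hom}(E,-)$ to (1). The maps $u_s$ obtained from the composition map are identified with
$$\operatorname{Hom}(E,G_s)\otimes H_s\to\operatorname{Hom}(E,G_{s-1}).$$
They are all surjective. The long exact sequences give the vanishing by induction on $s$.

(3) If $\operatorname{Ext}^{>0}(G_s,F')=0$, then (1) gives
$$\operatorname{Ext}^i(G_{s+1},F')\cong\operatorname{Ext}^{i+1}(G_{s-1},F')\qquad(i\ge1).$$
The right side vanishes by hypothesis for $s=0$, and by induction for $s\ge1$. ∎

## 3. Proof of Theorem B(1)

Call a full exceptional collection
$$(E_1,\dots,E_r,\ G,\ F_1,\dots,F_m),\qquad r\ge0,\ m\ge1,$$
*prepared* if it satisfies the following conditions.

* **(a)** The $E_i$ and $G$ are bundles. The $F_j$ are sheaves with $\operatorname{pd}F_j\le1$.
* **(b)** $\operatorname{Ext}^{>0}(A,B)=0$ whenever $A\in\{E_1,\dots,E_r,G\}$ and $B$ is any member. Also $\operatorname{Ext}^{\ge2}(F_j,F_l)=0$ for all $j,l$.
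* **(c)** $G$ generates every $F_j$, and all the composition maps
$$\operatorname{Hom}(E_i,G)\otimes\operatorname{Hom}(G,F_j)\to\operatorname{Hom}(E_i,F_j)$$
are surjective.
* **(d)** The space $H=\operatorname{Hom}(G,F_1)$ has dimension $h\ge3$, and $\dim F_1(x)<h$ for all $x$. For $j=1$, the maps in (c) are persistent with respect to $H$.

A positive collection is prepared, with $r=0$ and $G=\mathcal O_X$. The only condition to check is $\operatorname{rk}F_1<h^0(F_1)$. If it failed, the globally generated bundle $F_1$ would be trivial, contradicting $\operatorname{Hom}(F_1,\mathcal O_X)=0$.

Theorem B(1) therefore follows from the next proposition by induction on $m$.

**Proposition 3.** *Given a prepared collection, let $G_s$ be the bundles that Lemma 2 attaches to $(G,F_1)$. Consider the full exceptional collection*
$$(E_1,\dots,E_r,G_{t+1},\ G_t,\ F_2,\dots,F_m).\tag{2}$$
*If $m=1$, it is a strong collection of bundles. If $m\ge2$ and $t\gg0$, it is prepared, with $G_{t+1}$ as $E_{r+1}$ and $G_t$ in the role of $G$.*

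*Proof.* Conditions (a) and (b) for the collection (2) follow from the three parts of Lemma 2, together with $\operatorname{Ext}^{>0}(G_{t+1},G_t)=0$. This settles the case $m=1$. Assume now that $m\ge2$ and $t\ge2$.

*Condition (c).* By the sequences (1), $G_t$ generates $G_0$, and hence every $F_j$.

Let $i\le r$. Every map $E_i\to F_j$ is a sum of maps factoring through $G_0$. Every map $E_i\to G_{s-1}$ lifts to $G_s\otimes H_s$, because $\operatorname{Ext}^1(E_i,G_{s+1})=0$. So every map $E_i\to F_j$ is a sum of maps factoring through $G_t$.

For $j\ge2$ and $s\ge1$, Lemma 2(3) and (1) give exact sequences
$$0\to\operatorname{Hom}(G_{s-1},F_j)\to H_s^*\otimes\operatorname{Hom}(G_s,F_j)\to\operatorname{Hom}(G_{s+1},F_j)\to0.\tag{3}$$
Under the identification $H_s^*=\operatorname{Hom}(G_{s+1},G_s)$, the surjection is composition. Taking $s=t$ proves (c) for $G_{t+1}$.

*Condition (d).* Put $F=F_2$ and $a_s=\hom(G_s,F)$ for $s\ge0$. These are positive integers, since $G_s$ generates $F\ne0$. By (3),
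$$a_{s+1}=ha_s-a_{s-1}\qquad(s\ge1).$$
A sequence of positive integers cannot decrease strictly forever, so $a_s\ge a_{s-1}$ for some $s$. Since $h\ge3$, the sequence at least doubles at each later step. For $t\gg0$ we therefore have $a_{t-2}<a_{t-1}$ and
$$a_t>h,\qquad a_t>\max_x\dim F(x),\qquad a_t>\hom(E_i,F)\quad(i\le r).$$

Put $H'=\operatorname{Hom}(G_t,F)$, of dimension $a_t$. The numerical requirements of (d) hold. For $i\le r$, the surjection
$$\operatorname{Hom}(E_i,G_t)\otimes H'\to\operatorname{Hom}(E_i,F)$$
is persistent by Lemma 1 with $k=0$.

It remains to prove that the surjection
$$u_0\colon\operatorname{Hom}(G_{t+1},G_t)\otimes H'\to\operatorname{Hom}(G_{t+1},F)$$
is persistent. Here $U_1=H_t^*$ has dimension $h<\dim H'$. By Lemma 1 with $k=1$, it suffices to show that $u_1$ is surjective.

By (3), $U_2=\operatorname{Hom}(G_{t-1},F)$, and
$$u_1\colon U_2\otimes H'^*\to H_t^*,\qquad u_1(\psi\otimes\lambda)(w)=\lambda(\psi\circ w).$$
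Suppose $u_1$ is not surjective. Then some nonzero $w\in H_t=\operatorname{Hom}(G_t,G_{t-1})$ satisfies $\psi\circ w=0$ for all $\psi\in U_2$. The kernel of the composition map
$$H_t\otimes\operatorname{Hom}(G_{t-1},F)\to\operatorname{Hom}(G_t,F)$$
then contains the subspace $w\otimes\operatorname{Hom}(G_{t-1},F)$, of dimension $a_{t-1}$. But by (3) with $s=t-1$, this kernel has dimension $a_{t-2}<a_{t-1}$. This contradiction proves (d). ∎

## 4. Blow-ups and projective bundles

Let $f\colon X\to Y$ be the blow-up along a smooth subvariety $j\colon Z\hookrightarrow Y$ of codimension $c\ge2$, with normal bundle $N$. Let $\iota\colon E\hookrightarrow X$ be the exceptional divisor and $p\colon E\to Z$ the projection. Put $\mathcal O_E(1)=\mathcal O_E(-E)$.

By [Or], the functors $Lf^*$ and $\Psi_k=\iota_*(p^*(-)\otimes\mathcal O_E(k))$ are fully faithful, and there is a semiorthogonal decomposition
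$$D(X)=\langle Lf^*D(Y),\Psi_0D(Z),\dots,\Psi_{c-2}D(Z)\rangle.\tag{4}$$
We twist the blocks by increasing powers of an ample line bundle, as is done for projective bundles in [CM].

**Lemma 4.** *Let $A$ be a sheaf on $Y$ with $\operatorname{pd}A\le1$, and $G\neq0$ a bundle on $Y$. Let $W$ be a bundle and $L$ an ample line bundle on $Z$.*

*Then $Lf^*A=f^*A$ and $\operatorname{pd}f^*A\le1$. Moreover, for $0\ll n_0\ll\dots\ll n_{c-2}$, the sheaves $S_k=\Psi_k(W\otimes L^{n_k})$ satisfy:*

1. *$\operatorname{pd}S_k\le1$;*
2. *$f^*G$ generates $S_k$, and $\operatorname{Ext}^{>0}(f^*G,S_k)=0$;*
3. *$\operatorname{Ext}^{\ge2}(f^*A,S_k)=0$;*
4. *$\operatorname{Ext}^{\ge2}(S_k,S_l)=0$ for $k<l$.*

*Proof.* Locally $A$ is the cokernel of an injection of free modules. The pull-back of this injection is generically injective, hence injective. This proves the first assertion. Statement (1) holds because $S_k$ is a bundle on a Cartier divisor.

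We have $Rf_*S_k=j_*B_k$, where $B_k=W\otimes L^{n_k}\otimes\operatorname{Sym}^kN^\vee$, and the map $f^*f_*S_k\to S_k$ is surjective. For $n_k\gg0$, the bundle $G^\vee|_Z\otimes B_k$ is globally generated and has no higher cohomology. This gives (2).

By adjunction,
$$\operatorname{Ext}^i(f^*A,S_k)=\mathbb H^i\big(Z,(Lj^*A)^\vee\otimes B_k\big).$$
The derived dual $(Lj^*A)^\vee$ has cohomology sheaves only in degrees $0$ and $1$. Serre vanishing gives (3).

For a bundle $M$ on $E$, there is a triangle $M(1)[1]\to L\iota^*\iota_*M\to M$ [Hu, Cor. 11.4]. Hence $\operatorname{Ext}^i(S_k,S_l)$ vanishes as soon as the two groups
$$H^i(Z,W^\vee\otimes W\otimes L^{n_l-n_k}\otimes\operatorname{Sym}^{l-k}N^\vee),$$
$$H^{i-1}(Z,W^\vee\otimes W\otimes L^{n_l-n_k}\otimes\operatorname{Sym}^{l-k-1}N^\vee)$$
vanish. They do for $i\ge2$ and $n_l-n_k\gg0$, which proves (4). ∎

**Proof of Theorem B(2).** We may assume $c\ge2$. Let $(\mathcal O_Y,F_1,\dots,F_m)$ be a positive collection, and let $(W_1,\dots,W_e)$ be a full strong exceptional collection of bundles on $Z$. Apply Lemma 4 with $A=\bigoplus F_j$, $G=\mathcal O_Y$ and $W=\bigoplus W_i$.

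Take $(\mathcal O_X,f^*F_1,\dots,f^*F_m)$, followed by the blocks
$$\big(\Psi_k(W_1\otimes L^{n_k}),\dots,\Psi_k(W_e\otimes L^{n_k})\big),\qquad k=0,\dots,c-2.$$
This is a full exceptional collection by (4). The required vanishing within each block follows from full faithfulness. The sheaves $f^*F_j$ are globally generated, and $f^*F_1$ is a bundle with $h^0(f^*F_1)=h^0(F_1)\ge3$. All remaining conditions are given by Lemma 4. ∎

**Proof of Theorem B(3).** Let $\pi\colon X=\mathbb P_Y(V)\to Y$, with $\pi_*\mathcal O_\pi(1)=V$. Let $L$ be ample on $Y$. There is a full strong exceptional collection of bundles $(W_i)$ on $Y$: use Theorem B(1), or take $(\mathcal O,\mathcal O(1))$ if $Y=\mathbb P^1$.

Suppose first that $Y$ has a positive collection $(\mathcal O_Y,F_1,\dots,F_m)$. Take its pull-back, followed by the blocks
$$\big(\pi^*(W_i\otimes L^{n_k})\otimes\mathcal O_\pi(k)\big)_i,\qquad 1\le k<\operatorname{rk}V,$$
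where $0\ll n_1\ll n_2\ll\cdots$. This is a full exceptional collection by [Or].

We have $R\pi_*\mathcal O_\pi(k)=\operatorname{Sym}^kV$ for $k\ge0$. By Serre's theorems, the new bundles are globally generated and have no higher cohomology, and there are no higher Ext groups among them. The groups $\operatorname{Ext}^{\ge2}$ from $\pi^*F_j$ to the new bundles vanish as in Lemma 4(3). So the collection is positive.

Now let $Y=\mathbb P^1$. The same construction, starting from $(\mathcal O,\mathcal O(1))$, gives a full strong collection of globally generated line bundles
$$(\mathcal O_X,M_0,M_1,M_2,\dots),\qquad M_0=\pi^*\mathcal O(1).$$
For $n_1\gg0$ we have $h^0(M_1)\ge3$, and $M_1\otimes M_0^{-1}$ is globally generated. The right mutation of $M_0$ through $M_1$ is then the bundle $R$ in
$$0\to M_0\to M_1\otimes\operatorname{Hom}(M_0,M_1)^*\to R\to0.$$
This sequence shows that $R$ is globally generated, that $H^{>0}(R)=\operatorname{Ext}^{>0}(M_1,R)=0$, and that $\operatorname{Ext}^{\ge2}(R,M_j)=0$ for $j\ge2$. Hence $(\mathcal O_X,M_1,R,M_2,\dots)$ is positive. ∎

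**Proof of Theorem D(1).** Again assume $c\ge2$. Apply Lemma 4 with $G$ and $W$ tilting bundles on $Y$ and $Z$. Starting from $T_0=f^*G$, we construct bundles $T_k$ with the following properties:

* $T_k$ contains $T_0$ as a summand and generates the first $k+1$ components of (4);
* $\operatorname{Ext}^{>0}(T_k,T_k)=0$, and $\operatorname{Ext}^{>0}(T_k,S_l)=0$ for $l\ge k$.

Given $T_k$, define $V_k$ by the exact sequence
$$0\to V_k\to T_k\otimes\operatorname{Hom}(T_k,S_k)\to S_k\to0.$$
It is a bundle by Lemma 4(1), and $\operatorname{Ext}^{>0}(T_k,V_k)=0$ by construction. By semiorthogonality, $\operatorname{Hom}^\bullet(S_k,T_k)=0$. For $i\ge1$ and $l>k$ we obtain
$$\operatorname{Ext}^i(V_k,T_k)\cong\operatorname{Ext}^{i+1}(S_k,T_k)=0,$$
$$\operatorname{Ext}^i(V_k,V_k)\cong\operatorname{Ext}^{i+1}(S_k,V_k)\cong\operatorname{Ext}^i(S_k,S_k)=0,$$
$$\operatorname{Ext}^i(V_k,S_l)\cong\operatorname{Ext}^{i+1}(S_k,S_l)=0.$$
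So $T_{k+1}=T_k\oplus V_k$ has the required properties, and $T_{c-1}$ is a tilting bundle. ∎

## 5. Proofs of Theorem A and Corollary C

**Proof of Theorem A.** If $Y$ has a full exceptional collection, its Hochschild homology is concentrated in degree zero. By the Hochschild–Kostant–Rosenberg theorem, $h^{p,q}(Y)=0$ for $p\ne q$. Hence $b_3(Y)=0$.

Conversely, assume $b_3(Y)=0$. By Theorem B(1) and B(2), it suffices to show that $Y$ has a positive collection.

A Fano threefold is *primitive* if it is not the blow-up of a Fano threefold along a smooth curve. Blowing up a curve of genus $g$ increases $b_3$ by $2g$. So $Y$ is obtained from a primitive Fano threefold with $b_3=0$ by successively blowing up smooth rational curves. By Theorem B(2), we may assume that $Y$ is primitive.

By the classification of Iskovskikh and Mori–Mukai [IP, MM], the primitive Fano threefolds with $b_3=0$ are:

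* $\mathbb P^3$, the quadric, $V_5$ and the threefolds $V_{22}$;
* the families 2-24, 2-32, 2-34, 2-35 and 2-36, which are projectivizations of rank two bundles on $\mathbb P^2$;
* the families 3-27 and 3-31, which are projectivizations of rank two bundles on $\mathbb P^1\times\mathbb P^1$.

The last two groups have positive collections by Theorem B(3), and $\mathbb P^3$ has Beilinson's collection. On the three remaining types we use the full exceptional collections of [Kap] and [Ku, Theorems 4.1 and 4.2]. After rotating by the Serre functor where necessary, and dualizing, they are:

| $Y$ | Collection |
|---|---|
| quadric | $(\mathcal O,\ \mathcal S^\vee,\ \mathcal O(1),\ \mathcal O(2))$ |
| $V_5\subset\operatorname{Gr}(2,5)$ | $(\mathcal O,\ \mathcal U^\vee,\ \Lambda^2\mathcal Q,\ \mathcal O(1))$ |
| $V_{22}\subset\operatorname{Gr}(3,7)$ | $(\mathcal O,\ \mathcal E_2^\vee,\ \Lambda^2\mathcal U^\vee,\ \Lambda^3\mathcal Q)$ |

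Here $\mathcal S$ is the spinor bundle, $\mathcal U$ and $\mathcal Q$ are the tautological subbundle and quotient bundle, and $\mathcal E_2$ is the rank two Mukai bundle. All members of these collections are globally generated; for $\mathcal E_2^\vee$ see [BKM]. The second members have $h^0=4$, $5$ and $8$ respectively.

Finally, a full exceptional collection of $n+1$ sheaves on an $n$-dimensional variety is strong [BP, §3]. So these three collections are positive. ∎

**Proof of Corollary C.** Points and $\mathbb P^1$ have full strong collections of line bundles. In dimension at least two, we construct positive collections and apply Theorem B(1).

(1) Every rational surface is an iterated blow-up of $\mathbb P^2$ or of a Hirzebruch surface at points. Apply Theorem B(2) and B(3).

(2) By Keel [Ke], $\overline M_{0,n+1}$ is an iterated blow-up of $\overline M_{0,n}\times\mathbb P^1$ along smooth centres. The components of these centres are isomorphic to products $\overline M_{0,a}\times\overline M_{0,b}$ with $a,b<n$. Exterior products of full strong collections of bundles are again full strong collections of bundles. So Theorem B(2) and B(3) apply inductively, starting from $\overline M_{0,4}=\mathbb P^1$.

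(3) We first check that the class is closed under taking orbit closures, by induction on the number of operations. An orbit closure in a toric projective bundle is a projective subbundle over an orbit closure in the base. An orbit closure in $\operatorname{Bl}_ZY$ is either a projective subbundle over an orbit closure in $Z$, or the blow-up of an orbit closure $W\subset Y$ along $W\cap Z$.

Thus every blow-up centre is a member of the class of smaller dimension. By induction on dimension, it has a full strong collection of bundles. The first variety of dimension at least two in the construction is a projective space or a projective bundle over $\mathbb P^1$, so it has a positive collection. Theorem B(2) and B(3) apply at every later step. ∎

## 6. Toric varieties of Picard number three

These varieties need not be blow-ups or projective bundles, so we must also pass through a flip. In this section $\langle-\rangle$ denotes the generated thick subcategory.

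If a bundle $T$ has no higher self-extensions, then $\langle T\rangle\simeq K^b(\operatorname{add}T)$. Here $\operatorname{add}T$ consists of the summands of finite sums of copies of $T$.

### A gluing lemma

The construction below is the usual gluing of silting objects (compare [AI, LVY]). We add a criterion for the result to be a bundle.

**Lemma 5.** *Let $T$ be a bundle with $\operatorname{Ext}^{>0}(T,T)=0$. Let $\Delta\in D(X)$ satisfy $\operatorname{Hom}^\bullet(\Delta,T)=0$ and $\operatorname{Ext}^{>0}(\Delta,\Delta)=0$. Suppose there is a triangle*
$$A\to\Delta\to\nabla,\qquad A\in\langle T\rangle,\quad\operatorname{Hom}^\bullet(T,\nabla)=0.$$
*Assume that $\Delta$ is locally represented by a bounded complex of free modules in degrees $\ge0$, and that $\nabla\in D^{\le0}(X)$.*

*Then there is a bundle $V$ such that $T\oplus V$ has no higher self-extensions and $\langle T,V\rangle=\langle T,\Delta\rangle$.*

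*Proof.* Represent $A$ by a bounded complex in $\operatorname{add}T$. Let $A'$ be the subcomplex of terms in degrees $\ge1$, and let $A''=A/A'$. Define $V$ as the cone of $A'\to\Delta$. The octahedral axiom gives triangles
$$\Delta\to V\to A'[1],\qquad A''\to V\to\nabla.$$
By the first, the derived fibres of $V$ have cohomology only in degrees $\ge0$. By the second, $V\in D^{\le0}(X)$. Hence $V$ is a bundle.

We claim that $\operatorname{Hom}(B,C[i])=0$ for $i>0$ whenever
$$B\in\{T,\Delta,A'[1]\},\qquad C\in\{T,A'',\nabla\}.$$
For the pair $(\Delta,\nabla)$, this group equals $\operatorname{Ext}^i(\Delta,\Delta)=0$. The other pairs involving $\Delta$ or $\nabla$ vanish by orthogonality. In the remaining cases, $B$ and $C[i]$ are complexes in $\operatorname{add}T$, lying in degrees $\ge0$ and $<0$ respectively.

The claim and the two triangles give $\operatorname{Ext}^{>0}(T\oplus V,T\oplus V)=0$. The assertion about generation follows from the first triangle. ∎

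### Proof of Theorem D(2)

**Step 1: reduction to a flip.** We use the classification of Kleinschmidt and Batyrev [Kl, Ba]. A smooth projective toric variety with $\rho\le2$ is a tower of projective bundles. If $\rho(X)=3$, then either $X$ is such a tower or it has five primitive collections. Towers are covered by [CM] or Corollary C.

In the remaining case, the ray generators split into five nonempty sets $v,y,z,t,u$. The primitive collections are $v\cup y$, $y\cup z$, $z\cup t$, $t\cup u$ and $u\cup v$. By [Ba, Theorem 6.6], their relations are
$$\begin{aligned}
R_1&:\ \textstyle\sum v_i+\sum y_i-\sum\gamma_iz_i-\sum(\beta_i+1)t_i=0,\\
R_2&:\ \textstyle\sum y_i+\sum z_i-\sum u_i=0,\\
R_3&:\ \textstyle\sum z_i+\sum t_i=0,\\
R_4&:\ \textstyle\sum t_i+\sum u_i-\sum y_i=0,\\
R_5&:\ \textstyle\sum u_i+\sum v_i-\sum\gamma_iz_i-\sum\beta_it_i=0,
\end{aligned}$$
with integers $\beta_i,\gamma_i\ge0$.

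The primitive relations generate the Mori cone. Since $R_3=R_2+R_4$ and $R_5=R_1+R_4$, the classes $R_1,R_2,R_4$ are extremal. The anticanonical degrees of $R_2$ and $R_4$ add up to $|z|+|t|>0$. So one of them, which we call $R$, has the form
$$x_1+\dots+x_a-w_1-\dots-w_b=0,\qquad a>b\ge1.$$

Let $f\colon X\to\overline X$ be the contraction of $R$; the projective variety $\overline X$ may be singular. By the standard description of toric contractions [Re], the exceptional locus is
$$P=D_{w_1}\cap\dots\cap D_{w_b},$$
and $\pi=f|_P\colon P\to Z$ is a $\mathbb P^{a-1}$-bundle over a smooth toric variety. Each $D_{w_i}$ has degree $-1$ on lines in the fibres of $\pi$. Since $\rho(Z)=\rho(P)-1\le2$, the variety $Z$ has a tilting bundle $W$.

If $b=1$, then $f$ is the blow-up along $Z$ of a smooth toric variety of Picard number two, and Theorem D(1) applies. Assume from now on that $b\ge2$. Then $f$ has a standard flip $X^+$, with common blow-up
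$$X\xleftarrow{\ \tau\ }\operatorname{Bl}_PX\xrightarrow{\ \tau'\ }X^+.$$

**Step 2: the flip is a tower of projective bundles.** Each maximal cone of $X$ omits three rays. The possible types of omitted triples are
$$(v,y,t),\quad(y,z,u),\quad(z,t,v),\quad(t,u,y),\quad(u,v,z).$$
The flip of $R_4$ replaces the types $(z,t,v)$ and $(u,v,z)$ by $(y,v,z)$. The flip of $R_2$ replaces $(v,y,t)$ and $(z,t,v)$ by $(u,v,t)$.

So the maximal cones of $X^+$ are obtained by omitting one ray from each of three sets $I_1,I_2,I_3$, as follows.

| $R$ | $(I_1,I_2,I_3)$ | Basis of relations |
|---|---|---|
| $R_4$ | $(y,\ u\cup v,\ z\cup t)$ | $(-R_4,R_5,R_3)$ |
| $R_2$ | $(u,\ v\cup y,\ z\cup t)$ | $(-R_2,R_1,R_3)$ |

In both cases $|I_1|=b$. The $i$-th relation has coefficients $1$ on $I_i$, zero on $I_j$ for $j<i$, and at most zero on $I_j$ for $j>i$. Hence $X^+$ is a tower of projective bundles $X^+\to B\to\mathbb P^{b-1}$.

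Use the displayed basis to write line bundles on $X^+$ and on $X$ as $\mathcal O(d_1,d_2,d_3)$. The derived direct image of $\mathcal O_{X^+}(d_1,d_2,d_3)$ on $B$ is zero for $-|I_3|<d_3<0$. For $d_3\ge0$, it is a sum of line bundles $\mathcal O(d_1+e_1,d_2+e_2)$ with $e_1,e_2\ge0$. The analogous statement holds for $B\to\mathbb P^{b-1}$.

It follows that $\mathcal O_{X^+}(d)$ has no higher cohomology when $d_i>-|I_i|$ for all $i$. Together with Orlov's projective bundle formula, this shows that
$$T^+=\bigoplus_{0\le d_i<|I_i|}\mathcal O_{X^+}(-d_1,-d_2,-d_3)$$
is a tilting bundle.

**Step 3: the decomposition of $D(X)$.** Put $M=\mathcal O_X(-1,0,0)$. It has degree one on lines in the fibres of $\pi$. Let $\iota\colon P\hookrightarrow X$ be the inclusion, and put
$$\Phi=R\tau_*L\tau'^*,\qquad \Phi_k=\iota_*\pi^*(-)\otimes M^k.$$
By [BFR, Theorem A and the remark following it], which completes a theorem of Bondal–Orlov, these functors are fully faithful and give a semiorthogonal decomposition
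$$D(X)=\langle\Phi D(X^+),\Phi_0D(Z),\dots,\Phi_{a-b-1}D(Z)\rangle.$$

Let $E$ be the exceptional divisor of $\tau$. Then $\tau'^*\mathcal O_{X^+}(-d)=\tau^*\mathcal O_X(-d)\otimes\mathcal O(d_1E)$. Moreover $R\tau_*\mathcal O(d_1E)=\mathcal O_X$ for $0\le d_1<b$. Therefore
$$T_0=\Phi(T^+)=\bigoplus_{0\le d_i<|I_i|}\mathcal O_X(-d)$$
is a bundle without higher self-extensions that generates $\Phi D(X^+)$.

For $0\le k<a-b$, put $\Delta_k=\Phi_k(W)[-b]$ and $\mathcal D_k=\langle T_0,\Delta_0,\dots,\Delta_{k-1}\rangle$. The subcategory $\mathcal D_k$ is admissible, so there is a triangle
$$A_k\to\Delta_k\to\nabla_k,\qquad A_k\in\mathcal D_k,\quad\operatorname{Hom}^\bullet(\mathcal D_k,\nabla_k)=0.$$
The decomposition gives $\operatorname{Hom}^\bullet(\Delta_k,\mathcal D_k)=0$ and $\operatorname{Ext}^{>0}(\Delta_k,\Delta_k)=0$. Since $P$ is smooth of codimension $b$, the object $\Delta_k$ is locally a complex of free modules in degrees $0,\dots,b$.

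If $\nabla_k\in D^{\le0}(X)$ for every $k$, then successive applications of Lemma 5 produce a tilting bundle on $X$. It remains to prove this bound.

**Step 4: the bound on $\nabla_k$.** Let $L$ be ample on $\overline X$. By the projection formula, $\mathcal D_k$ is stable under tensoring with $f^*L^{\pm1}$. So for $C\in\mathcal D_k$, every twist of $Rf_*R\mathcal Hom(C,\nabla_k)$ by a power of $L$ has zero hypercohomology. This complex is therefore zero. Thus the orthogonality of $\mathcal D_k$ and $\nabla_k$ also holds on $X_U=f^{-1}(U)$, for every affine open $U\subset\overline X$.

The line bundles $\mathcal O_X(0,d_2,d_3)$ have degree zero on the contracted ray, so they are pulled back from $\overline X$. Choose $U$ small enough that they are trivial on $X_U$ and that $W$ is trivial on $Z\cap U$. Such open sets cover $\overline X$. From now on we work on $X_U$.

There, $T_0$ is a sum of copies of $M^0,\dots,M^{b-1}$, and $\mathcal O(-D_{w_i})\cong M$. Each $\Delta_j$ is a sum of copies of the Koszul complex
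$$M^{j+b}\to(M^{j+b-1})^{\oplus b}\to\dots\to M^j,\tag{5}$$
placed in degrees $0,\dots,b$. By induction on $k$, the restriction of $\mathcal D_k$ generates the same thick subcategory as
$$K=M^0\oplus\dots\oplus M^{b+k-1}.$$
In particular, $A_k\in\langle K\rangle$ and $\operatorname{Hom}^\bullet(K,\nabla_k)=0$.

We next show that $R^{>0}f_*M^d=0$ for $d>-a$. These sheaves are supported on $Z$. Each sheaf $(\mathcal I_P^n/\mathcal I_P^{n+1})\otimes M^d$ is a sum of line bundles of degree $d+n>-a$ on the fibres $\mathbb P^{a-1}$, and so has no higher direct images. The theorem on formal functions gives the vanishing. Since $b+k\le a-1$, the bundle $K\oplus M^{b+k}$ therefore has no higher self-extensions on $X_U$.

Let $C^0$ be the degree zero term of $\Delta_k$, a sum of copies of $M^{b+k}$. The terms of (5) in positive degrees, for $j=k$, lie in $\operatorname{add}K$. So $\Delta_k\to\nabla_k$ factors through $C^0$, and the octahedral axiom gives a triangle
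$$B'\to C^0\to\nabla_k,\qquad B'\in\langle K\rangle.$$

Represent $B'$ by a bounded complex in $\operatorname{add}K$. Applying $\operatorname{Hom}(K,-)$ gives a bounded complex of projective $\operatorname{End}(K)$-modules. Its cohomology is $\operatorname{Hom}^\bullet(K,C^0)$, which is concentrated in degree zero. This complex is therefore homotopy equivalent to a complex of projectives in degrees $\le0$. Hence $B'$ is represented by a complex in $\operatorname{add}K$ in degrees $\le0$.

The last triangle now gives $\nabla_k\in D^{\le0}(X_U)$. This proves the bound, and with it Theorem D(2). ∎
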